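\documentclass{article}
\usepackage{times,amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}

\newcommand{\Cr}{\mathrm{cr}}
\newcommand{\icr}{\mathrm{cr}_-}
\newcommand{\ipcr}{\mathrm{pcr}_-}
\newcommand{\iocr}{\mathrm{ocr}_-}
\newcommand{\Gin}{G_{\mathrm{in}}}
\newcommand{\Gout}{G_{\mathrm{out}}}
\newcommand{\step}[1]{\par\medskip\noindent\textit{#1}\ }

\begin{document}
\title{\large\bfseries Computing Independent Crossing Numbers in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  The independent crossing number, the independent pair crossing number, and
  the independent odd crossing number disregard crossings between adjacent
  edges. We prove that all three are fixed-parameter tractable: whether a
  graph of size $n$ has value at most $k$ can be decided in time
  $f(k)\cdot n$, for a computable function $f$.
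\end{abstract}

\section{Introduction}
The Hanani--Tutte theorem \cite{tut70} says that a graph is planar if it can be
drawn so that any two \emph{independent} edges, that is, edges without a common
endpoint, cross an even number of times. Crossings of adjacent edges are thus
irrelevant for planarity, and Tutte proposed not to count them. In the
classification of Pach and T\'oth \cite{pactot00} this rule gives three
invariants. The \emph{independent crossing number} $\icr$ counts the crossings
between independent edges, the \emph{independent pair crossing number} $\ipcr$
counts the independent pairs that cross, and the \emph{independent odd crossing
number} $\iocr$ counts those that cross an odd number of times. The rule does
make a difference: $\iocr$ can be smaller than the odd crossing number
\cite{fpss12}. We refer to \cite{schsurvey} for the history of these notions.

Computing $\iocr$ is NP-hard \cite{pss11}. One can test $\iocr(G)\le k$ in time
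$n^{O(k)}$ by trying all sets of at most $k$ pairs and solving a linear system
modulo $2$ for each. To our knowledge it has been open, for each of the three
invariants, whether the exponent can be made independent of $k$. For $\icr$ and
$\ipcr$ we know of no published polynomial time algorithm for any fixed
$k\ge3$. We prove that linear time suffices.

\begin{theo}\label{theo:main}
  Let $\kappa\in\{\icr,\ipcr,\iocr\}$. There are a computable function $f$ and
  an algorithm that, given a simple graph $G$ of size $n$ and an integer
  $k\ge0$, decides in time $f(k)\cdot n$ whether $\kappa(G)\le k$.
\end{theo}

Much more was known about the invariants that do count adjacent crossings.
Grohe \cite{gro04} gave a quadratic time algorithm for the ordinary crossing
number $\Cr$ and every fixed $k$, and this was later improved to linear time
\cite{kawree07,lok25}. Pelsmajer, Schaefer, and \v{S}tefankovi\v{c}
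\cite{pss07gd} extended Grohe's result to the pair and odd crossing numbers.
Colin de Verdi\`ere and Hlin\v{e}n\'y \cite{colhli25} obtained a framework that
covers these and many other variants. All of these algorithms rely on an
optimal drawing whose total number of crossings is bounded in terms of $k$. We
have no such bound. In the drawings we must consider, any edge may cross the
edges adjacent to it, many times and far from the common endpoint.

Nevertheless, Grohe's plan can be carried out. It is to discard the inside of
large planar regions until the tree-width is bounded, an idea that goes back to
Robertson and Seymour \cite{GMXIII}, and then to guess the crossing edges in a
formula of monadic second-order logic. Both phases need new arguments. In the
first we have to insert a planar region into a drawing in which its boundary
may be tangled. In the second, the guessed edges do not reduce the problem to
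planarity. For $\iocr$ the missing condition comes from a theorem of van der
Holst \cite{hol07}. For $\icr$ and $\ipcr$ we observe that the problem becomes
minor-closed once the endpoints of the guessed edges are treated as roots, and
we prove a computable bound on the size of its excluded minors.

The function $f$ that we obtain grows very fast, and we have not tried to
optimize it.

\section{Preliminaries}
Graphs are finite and simple. The \emph{size} of a graph is the number of its
vertices and edges.

\subsection{Drawings and Crossing Numbers}
We draw graphs on the sphere. In a \emph{drawing} $\Delta$, vertices are
distinct points, and edges are simple polygonal arcs that contain no vertices
but their endpoints. Apart from common endpoints, edges meet in finitely many
points, and each of these is a proper crossing of exactly two edges. We write
$\Delta(H)$ for the point set representing a subgraph $H$.

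Let $e,f$ be independent edges that cross $c$ times. The \emph{cost} of this
pair is $c$ for $\icr$, it is $\min\{c,1\}$ for $\ipcr$, and it is $c\bmod 2$
for $\iocr$. The cost of a drawing is the sum over all independent pairs, and
$\kappa(G)$ is the least cost of a drawing of $G$. Clearly
$\iocr\le\ipcr\le\icr\le\Cr$. When dealing with $\icr$ and $\ipcr$ we tacitly
remove self-crossings of edges by cutting off loops.

\subsection{Redrawing Theorems}
The first of the following results is the Hanani--Tutte theorem if $H$ is
empty.

\begin{theo}[Schaefer \cite{sch13}]\label{theo:ht}
  Let $H\subseteq G$. If a crossing-free drawing of $H$ extends to a drawing of
  $G$ in which any two independent edges cross evenly, then it extends to a
  crossing-free drawing of $G$.
\end{theo}

An edge is \emph{even} if it crosses every other edge an even number of times.

\begin{theo}[Pelsmajer, Schaefer, \v{S}tefankovi\v{c} \cite{pss07}]\label{theo:even}
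  Every drawing can be changed so that its even edges become free of crossings
  and no new pair of edges crosses oddly.
\end{theo}

The next fact is obtained by taking geodesics in a hyperbolic metric on the
sphere punctured at the vertices.

\begin{theo}[see {\cite[Section 1.2]{farmar12}}]\label{theo:tight}
  In a drawing, the edges can be replaced by arcs isotopic to them relative to
  the vertices, in such a way that every two edges have the least number of
  crossings that their isotopy classes allow.
\end{theo}

\begin{theo}[Schaefer, \v{S}tefankovi\v{c} \cite{schste04}]\label{theo:string}
  Every drawing of a graph with $m$ edges can be changed so that each edge has
  fewer than $2^m$ crossings and no new pair of edges crosses.
\end{theo}

\subsection{Parities of Crossings}
Regard sets of independent pairs of edges as vectors modulo $2$. The sets of
oddly crossing independent pairs of the drawings of $G$ form a coset of the
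space spanned by the moves that pull an edge over a vertex \cite{tut70,sch13}.
The orthogonal complement of this space consists of the \emph{symmetric
2-cycles}. By a theorem of van der Holst, they are generated by the pairs of
disjoint cycles and the Kuratowski subgraphs of $G$.\footnote{The theorem in
\cite{hol07} is stated over the integers. Every symmetric 2-cycle modulo $2$
lifts to an integral one, because the corresponding cohomology group is
torsion-free \cite{shitan03}. For a treatment modulo $2$ see also \cite{mns24}.}
Every drawing has even parity on generators of the first kind and odd parity on
those of the second kind. So the theorem can be stated as follows.

\begin{theo}[van der Holst \cite{hol07}]\label{theo:holst}
  Let $J$ be a set of independent pairs of edges of $G$. Then $J$ is the set of
  oddly crossing independent pairs of some drawing if, and only if, both of the
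  following hold.
  \begin{enumerate}
  \item[(1)] For any two disjoint cycles, an even number of pairs in $J$ have
    one edge in each cycle.
  \item[(2)] For every subdivision of $K_5$ or $K_{3,3}$ in $G$, an odd number
    of pairs in $J$ have their edges on two paths that represent independent
    edges of $K_5$ or $K_{3,3}$.
  \end{enumerate}
\end{theo}

\subsection{Planar Subgraphs}
If $\iocr(G)\le k$, then $\Cr(G)\le\binom{2k}{2}$ \cite{pss10}. For fixed $k$,
a drawing with at most that many crossings can be found in linear time if it
exists \cite{kawree07,lok25}. Deleting one edge at each crossing, we get:

\begin{theo}\label{theo:planarize}
  For fixed $k$, one can in linear time either conclude that $\iocr(G)>k$ or
  compute a plane spanning subgraph of $G$ that omits at most $2k^2$ edges.
\end{theo}

\subsection{Tree-Width and Logic}
By MSO we mean monadic second-order logic with quantification over vertices,
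edges, and sets of these.

\begin{theo}[Robertson, Seymour, Thomas \cite{rst94}]\label{theo:grid}
  A planar graph without an $r\times r$ grid minor has tree-width $O(r)$.
\end{theo}

\begin{theo}[Courcelle \cite{cou90}, Bodlaender \cite{bod96}]\label{theo:cou}
  Whether a graph of size $n$ and tree-width at most $w$ satisfies an
  MSO-sentence $\varphi$ can be decided in time $g(w,\varphi)\cdot n$, for a
  computable function $g$.
\end{theo}

\section{The Algorithm}
From now on $\kappa$ and $k$ are fixed. A quantity is \emph{bounded} if it is
at most a computable function of $k$.

A \emph{rooted graph} $(G,T)$ is a graph with a set $T$ of vertices, its
\emph{roots}. An edge is \emph{free} if it has an endpoint outside $T$. A
drawing of $(G,T)$ is \emph{good} if it has cost at most $k$ and no free edge
belongs to a pair of positive cost. We call $(G,T)$ good if it has a good
drawing. Thus
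\begin{equation}\label{eq:roots}
  \kappa(G)\le k\iff (G,T)\text{ is good for some $T$ with }|T|\le4k.
\end{equation}
For $\kappa\ne\iocr$, \emph{a free edge in a good drawing crosses only edges
adjacent to it}. We shall use this constantly. None of our constructions
increases the cost of a drawing. We may therefore set aside components of the
graph that a construction does not concern and draw them separately afterwards.

A \emph{rooted minor} of $(G,T)$ is obtained by deleting edges, deleting
vertices outside $T$, and contracting free edges. A contracted edge becomes a
root if one of its endpoints was a root, and parallel copies of edges are
removed. We begin with two observations.

\begin{lem}\label{lem:minor}
  Let $\kappa\ne\iocr$. Every rooted minor of a good rooted graph is good.
\end{lem}

\begin{proof}
Deletions are harmless. To contract $uv$ with $u\notin T$, slide $u$ along this
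edge to $v$, pulling its other edges behind it. Only edges at $u$ or $v$
crossed $uv$. So all new crossings are between edges at the merged vertex.
\end{proof}

\begin{lem}\label{lem:wheel}
  Let $\kappa\ne\iocr$. In a good drawing, let $C$ be a cycle and $z$ a vertex
  not on $C$. Let $P_1,\ldots,P_d$ be paths from $z$ to $C$ that are disjoint
  except for $z$ and meet $C$ only in their last vertices. Suppose that all
  edges of $C$ and the $P_i$ are free, and that the first edges of the $P_i$ do
  not cross each other. Then, up to reversal, the paths leave $z$ in the cyclic
  order of their ends on $C$.
\end{lem}

\begin{proof}
Otherwise there are two pairs of paths that alternate at $z$ but not on $C$.
Using disjoint subpaths of $C$, we complete them to two cycles that share only
$z$. These are drawn as closed curves that cross at $z$ and have no other
common point, which is impossible.
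\end{proof}

\subsection*{Phase I}
Let $(G,T)$ be a rooted graph and $P$ a plane spanning subgraph of $G$. The
endpoints of the edges of $G$ not in $P$ are called \emph{sources}. A
\emph{nest} around a vertex $v$ consists of four disjoint cycles
$C_1,\ldots,C_4$ of $P$ bounding closed disks
$D_1\subseteq\cdots\subseteq D_4$, such that $v$ is in the interior of $D_1$
and $D_4$ contains neither roots nor sources.

\begin{lem}\label{lem:nest}
  If there is a nest around $v$ and $(G-v,T)$ is good, then $(G,T)$ is good.
\end{lem}

\begin{proof}
If the component of $v$ does not contain $C_4$, it is planar and can be drawn
separately. Otherwise it contains the whole nest. So we may assume that $G$ is
connected. Let $O_0$ be the set of vertices not in the interior of $D_4$. It
induces a connected subgraph of $G$ and contains all roots and sources.

\step{Case 1: $\kappa=\iocr$.}
Let $O$ be the component of $G-V(C_1)$ containing $O_0$. Then $G-V(O)$ is a
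connected subgraph of $P$. Let $B$ be its block containing $C_1$. All vertices
of $O$ lie in one face of $B$, and we let $C$ be the cycle bounding this face.
Then $C$ contains all neighbors of $O$ and does not contain $v$. Restrict a
good drawing of $G-v$ to $O$, $C$, and the edges between them.

The edges of $C$ are free, so they cross all independent edges evenly. As in
\cite{pss07}, we make them even by local changes at each vertex $x$ of $C$. Let
$e,e'$ be the edges of $C$ at $x$. If they cross oddly, we turn the end of $e$
once around $x$. Then we move the end of every other edge at $x$ past $e$, past
$e'$, or past both, as needed. Only adjacent pairs are affected.

By Theorem~\ref{theo:even} we now get a good drawing in which $C$ has no
crossings. Since $O$ is connected, one side of $C$ is empty, and we draw $B$
there. The rest of $G$ consists of planar graphs attached at single vertices of
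$B$, and these can be added without crossings.

\step{Case 2: $\kappa\neq\iocr$.}
Let $Z$ be the set of vertices in $D_1$. By Menger's theorem there are
internally disjoint paths $P_1,\ldots,P_d$ from $Z$ to $O_0$, with no inner
vertex in $Z\cup O_0$, and an inner vertex $x_i$ of each $P_i$, such that
$X:=\{x_1,\ldots,x_d\}$ separates $Z$ from $O_0$. We number the paths in their
cyclic order in the annulus between $C_1$ and $C_4$. Let $a_i$ and $b_i$ be the
second and third vertex of $P_i$. As $P_i$ meets $C_2$ before $C_3$, both are
inner vertices of $P_i$, and $a_i$ is not on $C_3$.

Let $O$ be the component of $G-X$ containing $O_0$. It contains precisely the
part of $P_i$ after $x_i$. Let $\Gin:=G-V(O)$, and let $\Gout$ consist of $O$,
$X$, and the edges between them. Then $G$ is the union of these two graphs, and
they share only $X$. The embedding of $P$ in $D_4$ shows:
\begin{quote}
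  $(*)$\quad $\Gin$ can be drawn in a disk without crossings, together with
  curves from $x_1,\ldots,x_d$ that reach the boundary in this cyclic order.
\end{quote}

Let $G^*$ be obtained from $\Gout\cup C_1\cup C_3\cup P_1\cup\cdots\cup P_d$ by
contracting $C_1$ to a vertex $z$. By Lemma~\ref{lem:minor}, $(G^*,T)$ has a
good drawing $\Delta$. \emph{We claim that $\Delta$ can be chosen so that the
edges $za_i$ do not cross each other.}

The graph $O^*:=G^*-\{z,a_1,\ldots,a_d\}$ is connected, because it is spanned
by $O$, the parts of the $P_i$ from $b_i$ on, and $C_3$. Its edges are
independent of all $za_i$. Hence the edges $za_i$ are drawn in one component
$\Phi$ of the complement of $\Delta(O^*)$, and $\Phi$ is an open disk. Let
$\sigma_i$ be the part of the edge $a_ib_i$ from $a_i$ to its first point on
$\Delta(O^*)$. By independence, the $\sigma_i$ are pairwise disjoint, and
$\sigma_j$ avoids $za_i$ for $j\ne i$. So the $\sigma_i$ are disjoint slits in
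$\Phi$. We can therefore choose arcs $\gamma_i$ in $\Phi$ from $z$ to $a_i$
that are disjoint except for $z$ and meet the slits only in their endpoints
$a_i$.

Both $\gamma_i$ and the edge $za_i$ lie in the open disk
$\Phi\setminus\bigcup_{j\ne i}\sigma_j$, which contains no vertices but $z$ and
$a_i$. Any two simple arcs joining the punctures of a twice punctured disk are
isotopic. Thus the isotopy classes of the edges $za_i$ have non-crossing
representatives. Theorem~\ref{theo:tight} yields a drawing in which these edges
do not cross and no pair of edges crosses more often than in $\Delta$. This
proves the claim.

By Lemma~\ref{lem:wheel}, applied to $C_3$ and the initial parts of the $P_i$,
the edges $za_1,\ldots,za_d$ leave $z$ in this cyclic order or its reverse. Now
keep only $\Gout$ and the paths. Replace $z$ by a small disk containing a copy
of $\Gin$ drawn as in $(*)$, reflected if necessary, so that the edge from
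$a_i$ ends at the copy of $x_i$. The drawing is still good. Contracting, for
every $i$, the path between $x_i$ and its copy gives $G$. By
Lemma~\ref{lem:minor}, $(G,T)$ is good.
\end{proof}

To achieve linear time we remove all superfluous vertices at once (see
\cite{gkst25} for other reductions of this kind).

\begin{lem}\label{lem:phase1}
  Given $G$, one can in linear time either decide whether $\kappa(G)\le k$ or
  compute a subgraph $G'$ of tree-width $O(k^4)$ such that $\kappa(G')\le k$
  if, and only if, $\kappa(G)\le k$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{theo:planarize}. Unless this shows $\kappa(G)>k$, we get a
plane spanning subgraph $P$ with $c\le4k^2$ sources. If $c=0$, then $G$ is
planar. Otherwise, form a connected plane graph $\hat P$ by adding to each face
of $P$ a vertex adjacent to all vertices on its boundary. Fix a source $y_0$,
and let $Y$ be the union of $c$ shortest paths in $\hat P$ from $y_0$ to the
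sources. The \emph{level} of a vertex is its distance from $Y$ in $\hat P$. Let
$R:=8(4k+1)$, and let $G'$ be the subgraph of $G$ induced by the vertices of
level at most $R$. It is found by two breadth-first searches.

\step{Equivalence.}
Let $B_j$ be the subgraph of $\hat P$ induced by the levels up to $j$. It is
connected and contains the sources. We first show that every vertex $v$ of $P$
of level at least $j+3$ is separated from $B_j$ by a cycle of $P$ within the
levels $j+1$ and $j+2$.

Let $\Phi$ be the face of $P-V(B_j)$ containing $B_j$, and let $u$ be a vertex
of $P$ of level at least $j+3$. Every face of $P$ at $u$ has only vertices of
level greater than $j$ on its boundary, so it is a face of $P-V(B_j)$. It
contains no vertex of $B_j$, so it is not $\Phi$. Hence the boundary of $\Phi$
lies within the levels $j+1$ and $j+2$, and $v$ is not in the closure of
$\Phi$. Some cycle in this boundary therefore separates $v$ from $\Phi$.

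Now suppose that $(G',T)$ is good, where $|T|\le4k$. Choose
$j\in\{0,8,\ldots,32k\}$ such that the levels $j+1,\ldots,j+8$ contain no root.
Delete all vertices of level greater than $j+8$, including the roots among
them. The remaining rooted graph is good, and its roots lie in $B_j$. Add the
missing vertices of $G$ one at a time, as non-roots. For each of them, the
cycles obtained for $j+6,j+4,j+2,j$ form a nest in the current graph. By
Lemma~\ref{lem:nest} the graph stays good, so $\kappa(G)\le k$. The converse
holds because $G'\subseteq G$.

\step{Tree-width.}
Let $q:=c(2R+1)+1$, and suppose that $B_R$ has a square grid minor of side
$(q+1)(2R+1)+1$. Consider the part of the grid at distance greater than $2R$
from its boundary. In this part, select $q$ rows at mutual distance greater
than $2R$, and likewise $q$ columns. We regard them as connected subgraphs of
$\hat P$.

Two vertices in different selected rows have distance greater than $2R$ in
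$\hat P$. Indeed, they are separated in the grid by $2R$ concentric cycles, and
a path avoiding the branch sets of one of these cycles would give a $K_5$
minor. The same holds for columns.

Let $h$ denote the distance from $y_0$ in $\hat P$. On each selected row or
column the values of $h$ form an interval, and every row interval meets every
column interval. If two row intervals are disjoint, then all column intervals
contain the upper end of the lower one. Otherwise all row intervals have a
common value. In both cases we find $q$ vertices of $B_R$ with the same value
of $h$ and mutual distance greater than $2R$. Their nearest vertices in $Y$ are
distinct and take at most $2R+1$ values of $h$. But $Y$ has at most $c$
vertices for each value, which contradicts the choice of $q$.

By Theorem~\ref{theo:grid}, $B_R$ has tree-width $O(qR)=O(k^4)$. All but at
most $2k^2$ edges of $G'$ lie in $B_R$, so the same bound holds for $G'$.
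\end{proof}

\subsection*{Phase II}
By Lemma~\ref{lem:phase1} and Theorem~\ref{theo:cou}, it remains to compute
from $k$ an MSO-sentence expressing $\kappa(G)\le k$.

For $\kappa=\iocr$, the sentence says that there are $l\le k$ distinct
independent pairs $\{e_1,f_1\},\ldots,\{e_l,f_l\}$ satisfying conditions (1)
and (2) of Theorem~\ref{theo:holst}. These conditions quantify over two cycles,
or over nine or ten paths. The parities only concern the $l$ named pairs and
can be written out as Boolean combinations.

Now let $\kappa\ne\iocr$. An \emph{obstruction} is a rooted graph with at most
$4k$ roots that is not good, but all of whose proper rooted minors are. In the
next subsection we prove:

\begin{lem}\label{lem:obs}
  For $\kappa\ne\iocr$, the size of an obstruction is bounded.
\end{lem}

It is decidable whether a rooted graph is good, because we only need to inspect
drawings with a computable number of crossings. For $\ipcr$ this is immediate
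from Theorem~\ref{theo:string}. For $\icr$, take a good drawing and turn its at
most $k$ independent crossings into vertices, subdividing parallel edges if
any arise. Then apply Theorem~\ref{theo:string}. Only pieces of adjacent edges
cross afterwards, and each former crossing is again a crossing or a removable
touching point.

So we can list all obstructions. By Lemma~\ref{lem:minor} and \eqref{eq:roots},
$\kappa(G)\le k$ holds if, and only if, there is a set $T$ of at most $4k$
vertices such that no obstruction is a rooted minor of $(G,T)$. Containing a
fixed rooted minor is expressed in MSO by quantifying over its branch sets.
This gives the desired sentence.

\subsection*{Bounding the Obstructions}
We now prove Lemma~\ref{lem:obs}. The outline is a familiar one from the work
of Lagergren \cite{lag98}: a large obstruction contains a long sequence of
similar pieces, and this sequence can be shortened. The difficulty is that in a
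good drawing the pieces are not drawn apart from each other. Steps 5 and 6 deal
with this.

Let $(G,T)$ be an obstruction. Pick an edge $e$, let $U$ consist of $T$ and the
endpoints of $e$, and let $P$ be obtained from $G$ by deleting all edges with
both endpoints in $U$. In a good drawing of $G-e$, no two independent edges of
$P$ cross. So $P$ is planar, and we fix an embedding. Every edge with an
endpoint outside $U$ is free and belongs to $P$.

\step{Step 1: The tree-width of $G$ is bounded.}
A sufficiently large grid minor in $P$ yields $|U|+1$ disjoint disks, each
bounded by the outermost of four concentric cycles around a vertex. One of the
disks avoids $U$ and gives a nest. By Lemma~\ref{lem:nest}, an obstruction has
no nest. Hence $P$, and with it $G$, has bounded tree-width by
Theorem~\ref{theo:grid}. Let $w$ be the tree-width of $G$.

\step{Step 2: For every vertex set $S$, the graph $G-S$ has at most
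$|U|+|S|^3$ components.}
Consider the components that avoid $U$. None of them has fewer than two
neighbors, since such a component could be added without crossings to a good
drawing of the rest. Since $P$ has no $K_{3,3}$ minor, any three vertices of
$S$ are common neighbors of at most two of them. It remains to exclude two such
components $K,K'$ with the same neighborhood $\{s,t\}$.

In $P$, the graph formed by $K$ and its edges to $s,t$ has both $s$ and $t$ on
the face containing $K'$, and vice versa. So the union of these two graphs has
a plane drawing with $s$ and $t$ on the outer face. Delete $K$, contract $K'$
to a vertex $m$, and take a good drawing. We \emph{untangle} the vertex $m$ of
degree two: we move it to the first point of the edge $sm$, seen from $s$, that
lies on $mt$, and shorten both edges accordingly. Now the two edges do not
cross. Draw $K$ and $K'$ in a small disk around $m$, and lead their edges to
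$s$ along $ms$ and their edges to $t$ along $mt$. The former cross only edges
at $s$, and the latter only edges at $t$. So $(G,T)$ is good, a contradiction.

\step{Step 3: A long linked chain.}
A \emph{separation} is a pair $(A,B)$ of vertex sets with $A\cup B=V(G)$ and no
edge between $A\setminus B$ and $B\setminus A$. Its \emph{order} is
$|A\cap B|$. A \emph{chain} is a sequence of separations
$(A_1,B_1),\ldots,(A_p,B_p)$ with $A_i\subsetneq A_{i+1}$ and
$B_i\supseteq B_{i+1}$. We put $X_i:=A_i\cap B_i$. The chain is \emph{linked}
if all $X_i$ have the same size $\ell$ and $G[B_1\cap A_p]$ contains $\ell$
disjoint paths from $X_1$ to $X_p$. We show that $G$ has a linked chain of any
prescribed length $p$ if its size exceeds a bound computable from $k$ and $p$.

Take a rooted tree-decomposition of width $w$, and let $W_1$ be the vertex set
of a largest component of $G$. Given $W_i$, let $S_i$ be the topmost bag
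meeting $W_i$, and let $W_{i+1}$ be the vertex set of a largest component of
$G[W_i]-S_i$. Inductively, the neighborhood $N(W_i)$ is contained in $S_i$.
Indeed, it is empty for $i=1$, and for $i>1$ each of its vertices occurs both
in $S_{i-1}$, which is above $S_i$, and in a bag at or below $S_i$. So the
components of $G[W_i]-S_i$ are components of $G-S_i$, and Step 2 gives
\[
  |W_{i+1}|\ge\frac{|W_i|-w-1}{|U|+(w+1)^3}.
\]
Thus if $G$ is large, the separations $(V(G)\setminus W_i,\,W_i\cup N(W_i))$
form a long chain of order at most $w+1$.

From a chain of length $p^{\ell+1}$ and order at most $\ell$ we get a linked
chain of length $p$ by a standard induction on $\ell$. The case $\ell=0$ is
trivial. For $\ell>0$, cut the chain into $p^\ell$ intervals of length $p$. If
some interval has $\ell$ disjoint paths between its first and last separator,
it is linked. Otherwise Menger's theorem gives, for each interval, a separation
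of order less than $\ell$ that lies between its first and last member. These
separations form a chain of length $p^\ell$.

\step{Step 4: Making the chain homogeneous.}
Suppose that $G$ is large, and take a long linked chain with paths
$Q_1,\ldots,Q_\ell$. Each $Q_r$ meets $X_i$ in exactly one vertex $x_i^r$. It
runs in $A_i\setminus B_i$ before this vertex and in $B_i\setminus A_i$ after
it. Subchains are again linked. Passing to a subchain, we may assume for each
$r$ that the vertices $x_i^r$ are either all equal or all distinct. In the
second case we call $Q_r$ \emph{moving}. Let $S$ be the set of the vertices
$x_i^r$ of the first kind. Then $A_i\cap B_j=S$ for $i<j$.

Some path is moving, say $Q_1$. Otherwise all sets $A_{i+1}\setminus A_i$ would
be non-empty unions of components of $G-S$, contrary to Step 2. A vertex
outside $S$ lies in at most two of the sets $B_i\cap A_{i+1}$. So after passing
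to an interval of the chain, none of these sets meets $U\setminus S$.

For $i<j$, let $K_{i,j}$ be the component of $G[B_i\cap A_j]-S$ that contains
$x_i^1$ and $x_j^1$. Let $I_{i,j}$ be the set of all $r$ such that $K_{i,j}$
meets $Q_r$. For these $r$ it contains the whole segment of $Q_r$ from $x_i^r$
to $x_j^r$. Let $S_{i,j}$ be the set of neighbors of $K_{i,j}$ in $S$. (From
here on, $K_{i,j}$ always denotes this subgraph.)

A \emph{frame} for an index set $I$ consists of the following:
\begin{itemize}
\item[--] a sphere with holes $N$;
\item[--] distinct points $m_r,m_r'$, for $r\in I$, on the boundary of $N$,
  with at least one on every boundary component;
\item[--] a set of \emph{ports}, chosen among the arcs into which these points
  cut the boundary.
\end{itemize}
We say that $K_{i,j}$ \emph{fits} a frame for $I_{i,j}$ if it can be drawn in
$N$ together with curves from each $x_i^r$ to $m_r$, from each $x_j^r$ to
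$m_r'$, and from each vertex with a neighbor in $S$ to some port, all without
crossings. Up to homeomorphism, the number of frames is bounded. By Ramsey's
theorem we may pass to a subchain of length $16$ such that, for all $i<j$, we
have $I_{i,j}=I$ and $S_{i,j}=S'$, and all $K_{i,j}$ fit the same frames.

The five connected graphs
\begin{equation}\label{eq:five}
  K_{1,2},\quad K_{3,4},\quad K_{5,12},\quad K_{13,14},\quad K_{15,16}
\end{equation}
are disjoint, and each is adjacent to all of $S'$. As $P$ is planar,
$|S'|\le2$.

Let $M$ consist of $K_{5,12}$ and its edges to $S'$. Let $\Gout$ be obtained
from $G$ by deleting the edges of $M$ and all vertices of $K_{5,12}$ except
$x_5^r$ and $x_{12}^r$, for $r\in I$. Then $G=\Gout\cup M$. An \emph{expansion}
of $G$ consists of $\Gout$, a copy of $M$ that shares only $S'$ with $\Gout$,
and disjoint new paths joining each $x_5^r$ and $x_{12}^r$ to its copy. By
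Lemma~\ref{lem:minor}, no expansion is good. We reach a contradiction by
constructing a good drawing of one.

\step{Step 5: The case $|S'|\le1$.}
If $S'$ is non-empty, let $s$ be its element. Let $G^*$ consist of $\Gout$, the
graph $K_{8,9}$ with its edges to $S'$, and paths $x_5^rm_rx_8^r$ and
$x_{12}^rm_r'x_9^r$ for $r\in I$. We call $m_r$ and $m_r'$ the \emph{middle
vertices}. The new paths arise by contraction from segments of $Q_r$ of length
at least three. So $(G^*,T)$ is a proper rooted minor of $(G,T)$ and has a good
drawing $\Delta$. We set aside the components of $G^*$ not containing
$K_{8,9}$, and we untangle all middle vertices as in Step 2.

Let $E$ and $K$ be $\Gout$ and $K_{8,9}$, respectively, together with their
edges to the middle vertices. Then $\Delta(E)$ and $\Delta(K)$ meet only in the
middle vertices. Take a thin closed neighborhood of $\Delta(K)$ with the middle
vertices on its boundary, and fill in each hole that has no middle vertex on
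its boundary. Call the result $N$. If $s$ exists, then $K_{3,4}$, $K_{13,14}$,
and the paths $Q_r$ connect it in $E$ to all middle vertices. In either case,
every component of $E$ contains a middle vertex, so $N$ meets $\Delta(E)$ only
in the middle vertices. Moreover, if $s$ exists, then $E$ is connected and $N$
is a disk.

We make $N$ into a frame. If $S'=\emptyset$, there are no ports. Otherwise, a
boundary arc is a port if it can be joined to $s$ by a curve that runs outside
$N$ and avoids $\Delta(E-s)$. \emph{We claim that $K_{8,9}$ fits this frame.}

First we find, for every neighbor $u$ of $s$ in $K_{8,9}$, a curve in $N$ from
$u$ to a port that avoids $\Delta(K-u)$. Follow the edge $su$ from $s$. It
avoids both $\Delta(E-s)$ and $\Delta(K-u)$. So it first enters $N$ through a
port, and whenever it leaves through a port, it returns through a port. Hence
it has a subarc $\beta$ in $N$ that starts in a port and ends either at $u$ or
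in a boundary arc that is not a port. In the first case $\beta$ is the curve we
want.

In the second case, $\beta$ cuts the disk $N$ into two sides, each containing a
middle vertex. The graph $K$ is connected, and only its edges at $u$ can cross
$\beta$. So $u$ has a neighbor $y$ in $K$ on the side not containing $u$.
Follow the edge $uy$ from $u$ to its first crossing with $\beta$, and then
follow $\beta$ back to the port. This curve avoids $\Delta(K-u)$, because the
edges of $K-u$ at $y$ lie entirely on the side of $y$, and all other edges of
$K-u$ are independent of $uy$.

Choose a point in each port and extend the curves, close to the boundary, to
these points. Pull the chosen points together outside $N$ into a single vertex.
Let $H$ be the resulting plane graph formed by the boundary of $N$, with the
middle vertices on it, and subdivided so that it is simple. (If there are no
ports, $H$ is just the boundary of $N$.) The interior of $N$ becomes a face of
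$H$. Together, $H$, $K$, and the curves form a drawing in which no two
independent edges cross. By Theorem~\ref{theo:ht} there is a crossing-free
drawing that agrees with it on $H$. Here $K_{8,9}$ lies in a face of $H$
incident with all middle vertices. The interior of $N$ is the only such face
unless $H$ is a cycle, and in that case we may exchange the two faces by a
reflection. This proves the claim.

By homogeneity, $K_{5,12}$ fits the frame as well. Keep $\Delta(E)$, draw a
copy of $K_{5,12}$ with its curves in $N$, and extend the curves that end in
ports to $s$, outside $N$ and avoiding $\Delta(E-s)$. All new crossings are
between edges at $s$. This is a good drawing of an expansion of $G$.

\step{Step 6: The case $S'=\{s,t\}$.}
Choose a neighbor $u$ of $s$ in $K_{7,8}$ and a neighbor $u'$ of $t$ in
$K_{9,10}$. Let $G^*$ consist of $\Gout$, $K_{6,11}$, the edges $su$ and $tu'$,
and, for $r\in I$, the segments of $Q_r$ from $x_5^r$ to $x_6^r$ and from
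$x_{11}^r$ to $x_{12}^r$. It lacks the edges between $s$ and $K_{9,10}$, so it
is a proper subgraph of $G$ and has a good drawing $\Delta$.

The edges of $G^*$ that leave $K_{6,11}$ are free and pairwise independent, so
they are drawn disjointly. No other edge outside $K_{6,11}$ meets
$\Delta(K_{6,11})$. Cut each leaving edge at its first point on
$\Delta(K_{6,11})$, seen from its outer endpoint, and choose a tree in the
connected set $\Delta(K_{6,11})$ that contains these points. Erase $K_{6,11}$.
Within a thin neighborhood of the tree, extend the cut edges without crossings
to a new vertex $z$. We obtain a good drawing of $G^*$ with $K_{6,11}$
contracted to $z$, in which the edges at $z$ do not cross each other.

Next we determine their cyclic order. Let $C$ be a cycle formed by two paths
from $s$ to $t$, one through $K_{3,4}$ and one through $K_{13,14}$. In $P$,
contract each of the five graphs \eqref{eq:five} and keep one edge from it to
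each of $s$ and $t$, using the edges of $C$ for the second and the fourth. This
gives five paths from $s$ to $t$. Consecutive graphs in \eqref{eq:five} are
joined by segments of $Q_1$ that avoid $s$, $t$, and the other three graphs. So
the five paths are embedded in their natural cyclic order. It follows that $C$
separates $K_{5,12}$ from both $K_{1,2}$ and $K_{15,16}$ in the embedding of
$P$.

Hence, for $r\in I$, the path $Q_r$ reaches $C$ when followed backwards from
$x_5^r$, and also when followed forwards from $x_{12}^r$. Call these subpaths,
up to their first vertices on $C$, the \emph{tails}. They are disjoint and lie
in $\Gout$, as does $C$. In $P$, the graph $M$ and the tails are drawn in a
disk bounded by $C$, and they meet $C$ only in $s$, $t$, and the ends of the
tails. In our good drawing, the edges $zs$ and $zt$ and the paths from $z$
through the tails satisfy the hypothesis of Lemma~\ref{lem:wheel}. So they
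leave $z$ in the cyclic order of their ends on $C$, up to reversal.

We can therefore replace $z$ by a small disk containing a copy of $K_{5,12}$,
embedded as in $P$ or reflected. We attach the former edges at $z$, other than
$zs$ and $zt$, to the copies of the $x_5^r$ and $x_{12}^r$. We lead the edges
to $s$ along $zs$ and the edges to $t$ along $zt$. These cross only edges at
$s$ and at $t$, respectively. Again we have a good drawing of an expansion of
$G$.

\medskip
Both cases are impossible, so $G$ is smaller than the bound required in Steps 3
and 4. This proves Lemma~\ref{lem:obs}.\qed

\subsection*{Uniformity}
The bound of Lemma~\ref{lem:obs} is composed of the bound of
Theorem~\ref{theo:grid}, the estimates of Steps 2--4, and a Ramsey number. It
is therefore computable, and so are the list of obstructions and the sentence
of Phase II. The algorithms of Theorems~\ref{theo:planarize} and \ref{theo:cou}
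take their parameters as part of the input and depend on them computably. Thus
a single algorithm works for all $k$, and Theorem~\ref{theo:main} is proved.

\section{Conclusions}
For fixed $k$, the three independent crossing numbers of Pach and T\'oth can be
tested as fast as the ordinary crossing number, namely in linear time. Our
algorithm only decides the problem and does not output a drawing. Its
dependence on $k$ is also far worse than the $2^{O(k\log k)}$ achieved for the
ordinary crossing number in \cite{lok25}. For $\iocr$, the explicit conditions
of Theorem~\ref{theo:holst} may be a starting point for a better bound.

Our proofs use the Hanani--Tutte theorem and the fact that two closed curves on
the sphere cross evenly. We leave open whether the result extends to other
surfaces.

\end{document}
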